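# Parallel Extractors: Fixed-Connectivity QLDPC Systems for Simultaneous Pauli Measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** An extractor is a fixed ancilla system that lets a quantum LDPC (QLDPC) memory measure any one logical Pauli operator per logical cycle. A block with $k$ logical qubits can therefore need order $k$ cycles for a single layer of gates. We remove this bottleneck at polylogarithmic cost. For every $[[n,k,d]]$ QLDPC stabilizer code and every $s\ge n$, we construct a bounded-degree system of $s\,\mathrm{polylog}(s)$ qubits with fixed connectivity. In $d$ syndrome rounds, it measures any commuting family of logical Pauli operators whose logical weights, in a standard-form basis, sum to at most $s$. All checks and detectors are sparse, and the phenomenological fault distance is at least $d$. Given magic states, circuits of depth $\Lambda$ then run in $O(\Lambda)$ logical cycles on any QLDPC memory. The main tool is a quasi-linear proof of proximity for sparse linear systems whose tests obey sparse relations.

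---

QLDPC codes can store $\Theta(n)$ logical qubits in $n$ physical qubits. To keep this advantage during a computation, one must act on many of those qubits at once. Code surgery [3–5] measures logical operators by temporarily merging the code with an ancilla system. He, Cowtan, Williamson and Yoder [1] showed that one such system, an *extractor* of $O(n\log^3 n)$ qubits with fixed wiring, serves for every logical Pauli operator. Yuan et al. [2] reduced its size to $O(n\log n)$. These extractors measure one operator at a time, and Ref. [1] asks whether an extractor can measure commuting operators simultaneously.

Several parallel surgery schemes apply to general codes, but they build a new ancilla system for each set of operators. Those with sparse detectors need quadratically many qubits on a good code [6,7]. Cowtan and Ide [9] recently reached almost-linear size for measuring all logical operators of one type in a subcode of a CSS code. Their scheme does not guarantee sparse detectors and is not fully addressable.

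Here we obtain quasi-linear size, full addressability, sparse detectors and fixed connectivity together, for every QLDPC stabilizer code.

## 1 Main Results

### 1.1 The Parallel Extractor

Throughout, $\mathcal Q$ is an $[[n,k,d]]$ stabilizer code with $k\geq1$. Each check has weight at most $\Delta$, and each qubit lies in at most $\Delta$ checks. Implicit constants depend only on $\Delta$, and $\tilde O$ hides polylogarithmic factors. We fix a standard-form logical basis, which every stabilizer code has (Lemma 17). The *logical weight* of an operator is the number of logical qubits on which it acts. Its physical weight is unrestricted.

**Theorem 1 (Parallel Extractor).** For every $s\ge n$, one can attach to $\mathcal Q$ a system of $s(\log s)^{O(1)}$ data and check qubits, with fixed connectivity of degree $O(1)$, that has the following property. Let $L_1,\dots,L_t$ be any commuting logical Pauli operators of total logical weight at most $s$. By choosing which couplings are active, and their Pauli types, the system implements a merged code such that:

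1. Measuring its checks for $d$ rounds measures $L_1,\dots,L_t$ and no other logical information.
2. Every check and detector has weight $O(1)$, and every fault triggers $O(1)$ detectors.
3. The protocol has phenomenological fault distance at least $d$, and the merged code has dressed distance at least $d$.

The system and its settings are computable in deterministic polynomial time.

With $s=n$, one system of $\tilde O(n)$ qubits measures any single operator, as in Ref. [1]. It also measures any family of up to $k$ products on disjoint logical qubits. The operators may mix $X$, $Y$ and $Z$, need not commute qubit by qubit, and require no logical ancillas. For $n\le s\le k^2/4$, the size is optimal up to the polylogarithmic factor (Proposition 19).

| Scheme | Measured in one cycle | Ancilla qubits | One fixed system | Sparse detectors |
|---|---|---|---|---|
| Extractors [1,2] | any one operator | $O(n\log n)$ | yes | yes |
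| Branching [2,6,7] | $t$ logically disjoint operators of physical weight $W$ | $\tilde O(tW)$ | no | yes |
| Thickening [6] | a CSS subcode of size $n_0$ | $O(n_0d)$ | no | yes |
| Linear PCPPs [9] | a CSS subcode of size $n_0$ | $n_0(\log n_0)^{O(\log\log n_0)}$ | no | not guaranteed |
| Fast surgery [10] | any subspace of one Pauli type | $\tilde O(n(k+d))$ | no | not guaranteed |
| **Theorem 1** | any commuting family of total logical weight $\le s$ | $\tilde O(s)$ | yes | yes |

In the subcode setting of Ref. [9], our construction gives $\tilde O(n_0)$ qubits with sparse detectors (Corollary 16).

### 1.2 Compilation of Universal Quantum Circuits

**Corollary 2.** Place $[[n,k,d]]$ QLDPC blocks on the vertices of a bounded-degree graph. Consider a Clifford plus $T$ circuit of depth $\Lambda\geq 1$ on $\lfloor k/2\rfloor$ qubits per block, whose cross-block CNOTs join adjacent blocks. Suppose $|T\rangle$ states are supplied in adjacent cache blocks. With fixed connectivity and $\tilde O(n)$ ancilla qubits per block, the circuit runs in $O(\Lambda)$ logical cycles.

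The bound in Ref. [1] is $4k\Lambda'+k$, where $\Lambda'$ is the depth after in-block Clifford gates are removed. Corollary 2 saves a factor of order $k$ when $\Lambda'=\Theta(\Lambda)$. The schedule of Ref. [1] remains available otherwise. As there, the cost of producing magic states is separate.

## 2 Discussions and Open Questions

**Constants.** The result is asymptotic, and the exponent of the logarithm is large. For a single operator, the extractor of Ref. [2] is smaller. We make no claim of practicality at current block lengths.

**Gauge qubits.** The merged code may have extra logical qubits that carry no information, as in Refs. [3,8]. The distance bound accounts for them.

**Decoding and time.** We prove sparsity and fault distance, but give no efficient decoder. We also use $d$ rounds, whereas fast surgery [10] aims for $O(1)$. Combining its speed with the properties in Theorem 1 is a natural next step.

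---

# Methods

## 3 QLDPC Surgery with Auxiliary Complexes

### 3.1 Prior Works

Surgery for one operator uses a graph. Expansion protects the distance, and a basis of short cycles supplies sparse detectors [1,4,5]. For many operators, the graph becomes a general sparse linear system, and both requirements are harder to meet. Zheng, Jiang and Xu [8] give sufficient conditions and meet them for structured codes.

Cowtan and Ide [9] observed that linear probabilistically checkable proofs of proximity (PCPPs) supply the expansion, and they apply Meir's PCPP [20]. They also sketch a polylogarithmic improvement, and state their belief that the detectors can be made sparse. Our use of PCPPs follows their idea. We work directly with the Reed–Solomon test of Ben-Sasson and Sudan [11].

The two main new ingredients are as follows.

- We derive every test of the PCPP from earlier equations by short steps. These steps become the cycle checks (Section 4).
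- We give a local certificate that the measured operators commute, valid on a fixed programmable network. It lets one merged code handle any commuting family (Section 5).

### 3.2 Surgery Toolkit: Logical Measurements

We write Pauli operators, up to phase, as binary vectors with symplectic form $\omega$. A *complex* is a sequence
$$C^0\xrightarrow{\delta^0}C^1\xrightarrow{\delta^1}C^2,\qquad \delta^1\delta^0=0,$$
with chosen bases. The basis elements, or *cells*, of the three spaces are called *variables*, *equations* and *relations*. A *cocycle* is an element of $\ker\delta^1$. We often write $\delta$ for $\delta^0$.

A *pattern* for a matrix or complex specifies which entries may be nonzero. Its *degree* is the largest number of such entries in a row or column.

**Definition 3 (Measurement System).** A measurement system consists of binary matrices $H,\tau$ of the same shape and a linear map $\pi$ from the domain of $H$ to Pauli operators on $\mathcal Q$, such that:

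1. $H$ and $\tau$ have degree $O(1)$. The map $\pi$ sends each coordinate to an operator of weight at most one, and $O(1)$ coordinates act on any qubit.
2. For each check $S$, the form $x\mapsto\omega(S,\pi x)$ is either zero or a row $h_S$ of $H$. Distinct checks use distinct rows.
3. For all $x,x'$,
$$\omega(\pi x,\pi x')=Hx\cdot\tau x'+\tau x\cdot Hx'.\tag{1}$$

The space to be measured is $\pi(\ker H)$.

**Definition 4 (Resolution).** Consider a complex with one marked variable, a *port*, for each column of $H$. It also has one marked equation, a *direct equation*, for each row. Let $p$ be restriction to the ports. The complex is a *$(K,T)$-resolution* of $H$ if:

- **(R1)** The restriction of $\delta a$ to the direct equations is $Hpa$.
- **(R2)** $p(\ker\delta)=\ker H$.
- **(R3)** Every cocycle $c$ with $|c|<T$ equals $\delta a$ for some $a$ with $|pa|\le K|c|$.

Condition (R3) replaces both the expansion and the cycle-basis desiderata of Ref. [1].

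Fix a measurement system and a $(1,d)$-resolution of $H$ of degree $O(1)$. Put $\hat\pi=\pi p$. Let $\hat\tau a$ be the vector $\tau pa$, placed on the direct equations.

**Definition 5 (Merged Code and Protocol).** Add one *edge qubit* for each equation. The merged code has the following checks.

- For each variable $v$, the Hermitian operator $A_v$ acts as $\hat\pi v$ on the data and as $X(\delta v)Z(\hat\tau v)$ on the edges, up to phase.
- For each relation $r$, the operator $B_r$ acts as $Z$ on the edges in row $r$ of $\delta^1$.
- For each check $S$ of $\mathcal Q$, we take $\bar S=S\,Z(e_S)$, where $e_S$ is the direct equation of $h_S$. If the form of $S$ is zero, we take $\bar S=S$.

Prepare the edges in $|0\rangle$ and measure these checks for $d$ rounds. Then measure the edges in the $Z$ basis, with outcome $\zeta$. Solve $\delta a_0=\zeta$ and apply the correction $\hat\pi a_0$.

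The checks commute. For two checks $A_v$, this follows from (1) and (R1). For $A_v$ and $B_r$, it follows from $\delta^1\delta^0=0$. For $A_v$ and $\bar S$, it follows from condition 2 and (R1). The remaining pairs clearly commute. When $\tau=0$, this is the usual mapping-cone construction [4,5]. Write $A(a)=\prod_vA_v^{a_v}$.

**Lemma 6 (Cleaning).** Let $E$ be a Pauli operator of weight less than $d$ that commutes with every $B_r$ and $\bar S$. Up to phase, $E$ is a product of some $A(a)$, some checks $\bar S$, and an edge operator $Z(\gamma)$.

*Proof.* Let $E_{\mathcal Q}$ be the data part of $E$, and let $X(c)$ be the $X$ component of its edge part. Then $c$ is a cocycle and $|E_{\mathcal Q}|+|c|<d$. By (R3), $c=\delta a$ with $|\hat\pi a|\le|pa|\le|c|$.

The operator $EA(a)$ has only $Z$ factors on the edges, and its data part has weight less than $d$. It commutes with every $\bar S$, so its data part commutes with every $S$ and is a stabilizer. Multiplying by the corresponding checks $\bar S$ removes the data part. ∎

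A *fault* is a single-qubit Pauli error between rounds, or a flipped outcome. We count a flipped edge readout as an $X$ error before the readout. As usual, the input is a code state, and an ideal syndrome round of $\mathcal Q$ follows the edge readout. The *detectors* compare:

- consecutive outcomes of each check;
- the first outcomes of $B_r$ and $\bar S$ with $+1$;
- the last outcomes of $B_r$ and $\bar S$ with the values obtained from $\zeta$ and the following round of $S$.

Each detector involves $O(1)$ outcomes, and each fault triggers $O(1)$ detectors.

**Theorem 7 (Fault Tolerance).** Without faults, the protocol projectively measures $\pi(\ker H)$. A set of fewer than $d$ faults that triggers no detector changes neither the results nor the output state. The merged code has dressed distance at least $d$.

*Proof.* The initial state $|\psi,0\rangle$ is stabilized by all $B_r$ and $\bar S$. The outcomes of the $A_v$ define a character $\chi$ of $C^0$, with projector $\Pi_\chi\propto\sum_a\chi(a)A(a)$.

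For $a\in\ker\delta$, the operator $A(a)$ acts on $|\psi,0\rangle$ as a logical operator $\lambda(a)=\pm\hat\pi a$ with a computable sign. By (R2), these operators run over $\pi(\ker H)$. If $\delta a_0=\zeta$, then
$$\langle\zeta|\Pi_\chi|\psi,0\rangle\ \propto\ (\hat\pi a_0)\sum_{a\in\ker\delta}\chi(a)\lambda(a)|\psi\rangle,$$
with a factor whose modulus is independent of $\chi$ and $\zeta$. After correction, this is the projection onto the joint eigenspace $\lambda(a)=\chi(a)$. This proves the first claim.

Now suppose that fewer than $d$ faults occur and no detector is triggered. Some round has no flipped outcome. All rounds report the same values as this one, namely $+1$ for each $B_r$ and $\bar S$, and some character $\chi$.

Let $E$ be the product of the Pauli faults before that round. It commutes with every $B_r$ and $\bar S$. Moving the faults through the earlier measurements shows that the state after the round is $\Pi_\chi E|\psi,0\rangle$, up to phase. By Lemma 6, $E|\psi,0\rangle\propto A(a)|\psi,0\rangle$. Since $\Pi_\chi A(a)=\pm\Pi_\chi$, the state is that of a fault-free run with outcome $\chi$.

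Let $E'$ be the product of the later Pauli faults. The final detectors show that it also commutes with every $B_r$ and $\bar S$. By Lemma 6, it acts on the state as some $Z(\gamma)$, which contributes only a phase at the edge readout. This proves the second claim.

Finally, by Lemma 6, an operator of weight less than $d$ that commutes with all checks is a product of checks and some $Z(\gamma)$. This $Z(\gamma)$ also commutes with all checks, so it equals $+1$ throughout a fault-free run. We treat the logical qubits defined by such operators as gauge qubits. The third claim follows. ∎

In a sequence of operations, insert $d$ noisy rounds of $\mathcal Q$ between consecutive merges. With fewer than $d$ faults, one of these rounds has no flipped outcome and serves as the ideal round.

## 4 Building Resolutions

This section proves the following theorem, which does not refer to quantum codes.

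**Theorem 8 (Resolution).** Let $\Gamma$ be a matrix pattern of degree $O(1)$ with at most $N$ rows and columns. There is a pattern for complexes, with $\tilde O(N)$ cells, degree $O(1)$ and fixed marked cells, that supports a $(1,N)$-resolution of every $H$ supported on $\Gamma$.

We may assume that $N\geq 2$ is a power of two.

### 4.1 Derivations

Let $\kappa$ be the least power of two with $\kappa\geq\log_2N+3$, and put $\mathbb F=\mathbb F_{2^\kappa}$.

**Definition 9 (Derivation).** A derivation starts from input variables and lists homogeneous linear equations over $\mathbb F$. Each equation is of one of three kinds.

- A *definition* sets a new variable equal to a combination of earlier variables.
- A *consequence* comes with an expression as a combination of earlier equations.
- A *premise* is an arbitrary equation in existing variables.

Recording each such expression as a relation makes the derivation a complex over $\mathbb F$.

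A cocycle that vanishes on all definitions and premises is zero, by induction along the list. For any $c\in C^1$ and any input values, we can solve $\delta a=c$ on the definitions, one at a time. Hence, if there are no premises, every cocycle is a coboundary and every input extends to a unique solution.

We use the additive Fourier transform [13]. Put $W_0(z)=z$ and $W_{l+1}=W_l^2+W_l$. The polynomial $W_l$ has degree $2^l$ and is $\mathbb F_2$-linear. Also, $W_\kappa(z)=z^{2^\kappa}+z$ vanishes on $\mathbb F$. So $W_1$ is nilpotent on $\mathbb F$ with a one-dimensional kernel. It follows that $V_l=\ker W_l$ has $2^l$ elements for $l\le\kappa$, and that $W_l(V_m)=V_{m-l}$ for $l\le m$.

Let $\mathcal P_m$ be the polynomials of degree less than $2^m$. They have the basis $\prod_{l<m}W_l^{i_l}$, with $i_l\in\{0,1\}$.

Let $m\ge1$, and let $D$ be a union of at most nine cosets of $V_m$. The *evaluation circuit* $\mathrm{Ev}(m,D)$ has a vector $f_{l,w}$ of $2^l$ wires for each $l\le m$ and $w\in W_l(D)$. All vectors $f_{m,w}$ coincide and form the input. The gates are
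$$f_{l,w}=f^-_{l+1,W_1(w)}+w\,f^+_{l+1,W_1(w)},$$
where $-$ and $+$ denote the first and second halves of a vector. Given the coefficients of $f\in\mathcal P_m$, the outputs are $f_{0,z}=f(z)$.

The circuit has size $O(m2^m)$ and degree $O(1)$. On a single coset it is reversible gate by gate, since the vectors at $w$ and $w+1$ determine their parent.

A *copy* of a circuit is a set of variables whose gate equations all occur in the derivation. A vector of variables $(u(z))_{z\in D}$ is *$m$-certified* if it is the output of a copy of $\mathrm{Ev}(m,D)$. To certify a vector of expressions, we first name them by definitions.

For $m=m_1+m_2$, put $Y=W_{m_1}(D)$ and $D_y=W_{m_1}^{-1}(y)$. Each $f\in\mathcal P_m$ equals $\hat f(z,W_{m_1}(z))$ for a unique $\hat f\in\mathcal P_{m_1}\otimes\mathcal P_{m_2}$. The circuit splits in the same way:

> **(★)** A copy of $\mathrm{Ev}(m,D)$ consists of $2^{m_1}$ copies of $\mathrm{Ev}(m_2,Y)$, with outputs $u_i(y)$, and of one *row* for each $y\in Y$. Row $y$ is a copy of $\mathrm{Ev}(m_1,D_y)$ with input $(u_i(y))_i$.

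**Lemma 10 (Rules).** The following steps use only definitions and consequences.

- **(a) Extension.** A certified vector can be extended to further cosets. Any vector on one coset of $V_m$ can be $m$-certified.
- **(b) Linearity.** A vector derived to be a combination of $O(1)$ $m$-certified vectors can be $m$-certified.
- **(c) Commutation.** Suppose there is a copy of a bounded-degree circuit $\mathcal C$ for each $y\in Y$. If each input wire, as a function of $y$, is $m$-certified, then every wire can be $m$-certified. If $\mathcal C$ is reversible gate by gate, we may start from its outputs instead.
- **(d) Splitting.** Let $D$ be a union of cosets of $V_{m+1}$. If $u$ is $m$-certified, then $u$ and $W_mu$ can be $(m+1)$-certified. If $u$ is $(m+1)$-certified, we can introduce $m$-certified vectors $u^\pm$ and derive $u=u^-+W_mu^+$.
- **(e) Translation.** If $u$ is $m$-certified and $\theta\in V_m$, then $z\mapsto u(z+\theta)$ can be $m$-certified.

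Rule (c) adds $O(|\mathcal C|\,m2^m)$ cells, and the others add $O(m^22^m)$. Each rule adds $O(1)$ to the degree of any cell, except (e), which adds $O(m)$. The patterns do not depend on the coefficients in (b) or (c).

The proof is in Appendix A.

### 4.2 Testing and Multiplying

We use the bivariate test of Polishchuk and Spielman [12], in the form for product sets used in Ref. [11].

**Theorem 11 ([11,12]).** There is an absolute constant $c_0$ with the following property. Let $U,Y\subseteq\mathbb F$ satisfy $|U|\ge8\cdot2^{m_1}$ and $|Y|\ge8\cdot2^{m_2}$. Then every $u:U\times Y\to\mathbb F$ satisfies
$$\mathrm{dist}(u,\mathcal P_{m_1}\otimes\mathcal P_{m_2})\le c_0\Big(\sum_y\mathrm{dist}(u(\cdot,y),\mathcal P_{m_1})+\sum_x\mathrm{dist}(u(x,\cdot),\mathcal P_{m_2})\Big),$$
where distances are unnormalized Hamming distances.

The next lemma is the recursive test of Ref. [11], written as a derivation.

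**Lemma 12 (Testing).** Let $u$ be $m$-certified on eight or nine cosets of $V_m$. We can extend the derivation, without premises, so that it contains a set $\mathcal T$ of equations with the following property. In any assignment violating $\nu$ equations of $\mathcal T$, the vector $u$ is within distance $K_m\nu$ of $\mathcal P_m$. The extension adds $2^m\,\mathrm{poly}(m)$ cells. Its degree and $K_m$ are $\mathrm{poly}(m)$.

*Proof.* For $m=1$, take the gate equations and $K_1=18$.

Otherwise, put $m_1=\lfloor m/2\rfloor$, $m_2=\lceil m/2\rceil$ and $U=V_{m_1+3}$. Extend row $y$ of (★) to $U\cup D_y$, and call its outputs $u(x,y)$. By commutation, each column $u(x,\cdot)$ with $x\in U$ can be $m_2$-certified on $Y$. Apply the lemma recursively to all rows and columns, and let $\mathcal T$ be the union of their sets.

Put $K=\max(K_{m_1},K_{m_2})$. The sets for distinct rows are disjoint, so the rows are within total distance $K\nu$ of polynomials $R_y\in\mathcal P_{m_1}$. Likewise, the columns are within total distance $K\nu$ of $\mathcal P_{m_2}$. Theorem 11 gives $\hat f\in\mathcal P_{m_1}\otimes\mathcal P_{m_2}$ within distance $2c_0K\nu$ of $u$ on $U\times Y$.

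Thus the $R_y$ differ from $\hat f(\cdot,y)$ at no more than $(2c_0+1)K\nu$ points of $U\times Y$. A row with $R_y\ne\hat f(\cdot,y)$ contributes at least $7\cdot2^{m_1}$ such points, and it contains only $2^{m_1}$ points of $D$. Hence $u$ is within distance $K\nu+(2c_0+1)K\nu/7$ of $\hat f(z,W_{m_1}(z))$ on $D$. So $K_m=O(K)$.

There are $O(2^{m_2})$ recursive calls at level $m_1$ and $O(2^{m_1})$ at level $m_2$. The remaining work adds $O(m^22^m)$ cells. Each cell takes part in $O(1)$ calls. The recursion has depth $O(\log m)$ and loses a constant factor per level, which gives all three bounds. ∎

We also need a short derivation of the fact that a product of low-degree polynomials has low degree. The recursion resembles that of fast multiplication [14].

**Lemma 13 (Multiplication).** Let $D$ be a union of at most four cosets of $V_{m+1}$, and let $u$ be $m$-certified on $D$. For any polynomial $\mu$ of degree at most $2^m$, the vector $\mu(z)u(z)$ can be $(m+1)$-certified without premises. This adds $2^m\,\mathrm{poly}(m)$ cells and has degree $\mathrm{poly}(m)$. The pattern does not depend on $\mu$.

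*Proof.* Subtract from $\mu$ a multiple of $W_m$. By splitting and linearity, it suffices to treat $\mu\in\mathcal P_m$.

For $m=1$, define the coefficients of the product from the inputs of the copy certifying $u$, and evaluate them. The desired equalities hold on every solution of the $O(1)$ equations involved. They are therefore combinations of those equations.

For $m\ge2$, take $m_1,m_2$ as before and put $U=V_{m_1+1}$. Let $C_y$ be the coset of $V_{m_1+1}$ containing $D_y$. Extend row $y$ to $U\cup C_y$, with outputs $u(x,y)$. By commutation, the columns over $U$ can be $m_2$-certified on $Y$. Note that $Y$ consists of at most four cosets of $V_{m_2+1}$.

Define $g(x,y)=\hat\mu(x,y)u(x,y)$. By induction, we can certify:

- $g(x,\cdot)$ and $y\mapsto y\,g(x,y)$ at level $m_2+1$, for each $x\in U$;
- $g(\cdot,y)$ at level $m_1+1$ on $U\cup C_y$, for each $y\in Y$.

Here the multiplier $y\,\hat\mu(x,y)$ has degree at most $2^{m_2}$ in $y$, as the induction requires.

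Let $g_i(y)$, for $0\le i<2^{m_1+1}$, be the inputs of the copy certifying $g(\cdot,y)$. This copy is reversible on the single coset $U$. Commutation therefore certifies each $y\mapsto g_i(y)$ at level $m_2+1$. Scaling copy $y$ by $y$ and commuting again does the same for $y\mapsto y\,g_i(y)$.

Within copy $y$, the wires over $D_y$ form a copy of $\mathrm{Ev}(m_1,D_y)$. Its inputs are
$$g_i(y)+y\,g_{i+2^{m_1}}(y),\qquad 0\le i<2^{m_1}.$$
By linearity, these can be $(m_2+1)$-certified as functions of $y$. Applying (★) to $m+1=m_1+(m_2+1)$ shows that $g(z,W_{m_1}(z))=\mu(z)u(z)$ is $(m+1)$-certified.

The number of calls, their overlap and the remaining work obey the same bounds as in Lemma 12. The polynomial $\mu$ affects only coefficients. ∎

### 4.3 A Resolution of Polylogarithmic Degree

The cells of a pattern form a graph, with an edge for each allowed entry. Call the pattern *buffered* if:

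- direct equations contain only ports;
- each variable and each relation is adjacent to $O(1)$ direct equations;
- each equation and each relation is within distance two of $O(1)$ ports.

**Proposition 14.** For $\Gamma$ as in Theorem 8, there is a buffered binary pattern with $\tilde O(N)$ cells and degree $\mathrm{polylog}(N)$. It supports a $(K,N/K)$-resolution of every $H$ on $\Gamma$, where $K=\mathrm{polylog}(N)$.

*Proof.* **Routing.** Write $N=2^m$. Pad $\Gamma$ with empty rows and columns, and index both by $V_m$. Put $D=V_{m+3}$.

Split $\Gamma$ into $g=O(1)$ matchings and extend each to a permutation $\Pi_i$. Then $H=\sum_iM_i\Pi_i$, where the $M_i$ are binary diagonal matrices and only they depend on $H$.

A Beneš network [15] writes each $\Pi_i$ as $2m-1$ stages. Each stage exchanges some pairs $\{z,z+\theta\}$, for one $\theta\in V_m$. Every stage, and every $M_i$, thus has the form
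$$f\mapsto\mu(z)f(z)+\mu'(z)f(z+\theta),$$
with $\mu,\mu':V_m\to\{0,1\}$. Interpolate these functions by polynomials in $\mathcal P_m$.

**The derivation.** Take inputs $(x_z)_{z\in V_m}$ and extend them to an $m$-certified vector $f_0$ on $D$. For each $i$, start from $f_0$ and process the factors of $M_i\Pi_i$ in order.

Given an $m$-certified $f$, apply translation, multiplication, linearity and splitting. This produces $m$-certified vectors $f',h$ and the equations
$$f'(z)+W_m(z)h(z)=\mu(z)f(z)+\mu'(z)f(z+\theta),\qquad z\in D.\tag{2}$$
Continue with $f'$. If $f^{(i)}$ is the last vector of chain $i$, define and certify
$$\sigma=\sum_if^{(i)}.\tag{3}$$
Apply Lemma 12 to $f_0$, to every $f'$ and $h$, and to $\sigma$. Call the derivation so far $\mathcal D_0$. It has no premises. Since $W_m$ vanishes on $V_m$, its solutions satisfy $\sigma|_{V_m}=Hx$.

Now add the premises $\sigma(z)=0$ for $z\in V_m$. For each wire of the copy certifying $\sigma$, derive the equation "wire $=0$". To do this, run the gates backward on $V_m$ and then forward on the other cosets.

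Finally, derive the direct equations $(Hx)_j=0$. Equation $j$ combines the premise at $j$, equation (3) at $j$, and $O(m)$ instances of (2). These instances lie on the $g$ routing paths ending at $j$, which do not depend on $H$.

With the $x_z$ as ports, (R1) and (R2) hold over $\mathbb F$. The size and degree bounds follow from Lemmas 10, 12 and 13.

**Condition (R3).** Put $K=(g+4)K_m+1$, and let $c$ be a cocycle with $|c|<N/K$. Since $\mathcal D_0$ has no premises, there is an assignment $a$ with $\delta a=c$ on $\mathcal D_0$.

Each tested vector of $a$ is within distance $K_m|c|$ of a polynomial in $\mathcal P_m$. These polynomials satisfy each of (2) and (3) at all but at most $K|c|<N$ of the $8N$ points of $D$. Both sides have degree less than $2N$, so the equations hold as polynomial identities.

Let $a^*$ be the solution of $\mathcal D_0$ whose input is the restriction to $V_m$ of the polynomial near $f_0$. Division with remainder by $W_m$ is unique. So the tested vectors of $a^*$ are exactly the polynomials just found. Replace $a$ by $a+a^*$. We still have $\delta a=c$ on $\mathcal D_0$, and now $f_0$ and $\sigma$ have weight at most $K_m|c|$.

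The cocycle $c'=c+\delta a$ vanishes on $\mathcal D_0$. Give each wire of the copy certifying $\sigma$ the value of $c'$ on its equation "wire $=0$". The recorded relations say that these values satisfy the gate equations. Their outputs therefore form a polynomial in $\mathcal P_m$. This polynomial is nonzero at no more than $(K_m+1)|c|<N$ points of $D$, so it is zero.

Thus $c'$ also vanishes on the premises, and hence $c'=0$. We conclude that $c=\delta a$ and $|pa|\le K_m|c|$.

**Passing to bits.** Expand $\mathbb F$ in a binary basis whose first element is $1$. Size and degree grow by a factor $\kappa=O(m)$. Mark the first coordinates of the ports and direct equations. Since $H$ is binary, (R1) and (R2) hold. Condition (R3) holds because the field weight of a vector is at most its binary weight.

To buffer the pattern, define a fresh copy of each port and rederive each direct equation on these copies. Move the marks to the new cells. A filling $a$ extends uniquely through the new definitions, and its port weight grows by at most $|c|$. Replacing $K$ by $K+1$ finishes the proof. ∎

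### 4.4 Reducing the Degree

**Lemma 15 (Sparsification and Thickening).**

1. Suppose a buffered pattern of degree $\rho$ supports $(K,T)$-resolutions. Then a pattern of degree $O(1)$, larger by a factor $\mathrm{poly}(\rho)$, supports $(\rho K,T/\rho)$-resolutions of the same matrices.
2. Suppose a pattern supports $(K,N/K)$-resolutions, with $K$ a positive integer. Then a pattern larger by a factor $O(K)$, with degree larger by $O(1)$, supports $(1,N)$-resolutions.

Part 1 adapts layer-code weight reduction [16] so that the marked cells and the pattern stay fixed. Part 2 is the standard thickening argument [3,17]. Both are proved in Appendix A. Applying them in turn to Proposition 14 proves Theorem 8. ∎

**Corollary 16 (Subcodes).** Suppose $n_0$ qubits of a CSS QLDPC code support a nontrivial $X$-type logical operator. All $X$-type logical operators on those qubits can be measured together in $d$ rounds using $\tilde O(n_0)$ ancilla qubits. The checks and detectors are sparse, and the fault distance is at least $d$.

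*Proof.* Let $H$ consist of the nonzero restrictions of the $Z$ checks to these qubits. Take $\pi x=X(x)$ and $\tau=0$. Since $n_0\ge d$, Theorems 7 and 8 apply. ∎

## 5 Parallel Extractor Systems

### 5.1 The Logical Basis

The following is the standard form of a stabilizer code [18], also used for parallel surgery in Ref. [7].

**Lemma 17 (Standard Form).** There are a set $J$ of $n-k$ qubits and single-qubit Paulis $P_q$, for $q\in J$, with the following property. Each Pauli operator $L$ on the other $k$ qubits has a unique extension
$$\bar L=L\otimes\prod_{q\in J}P_q^{x_q}$$
that commutes with all checks. The map $L\mapsto\bar L$ defines a logical basis.

*Proof.* Choose a maximal set $J$ carrying Paulis $P_q$ with linearly independent syndromes. Let $S$ be a stabilizer that commutes with every $P_q$. By maximality, $S$ commutes with every single-qubit Pauli outside $J$. Hence $S$ is a product of the $P_q$, up to phase. Its syndrome is zero, so independence forces it to be trivial.

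The syndromes of the $P_q$ therefore form a basis of the $(n-k)$-dimensional syndrome space. This gives $|J|=n-k$ and the unique extension. The $P_q$ commute, so the map preserves products and commutators. ∎

### 5.2 A Programmable Measurement System

**Lemma 18 (Network).** For each $s\ge n$, there are a fixed map $\pi$ and fixed patterns for $H$ and $\tau$, with $O(s\log s)$ rows and columns and degree $O(1)$. For every family $L_1,\dots,L_t$ in Theorem 1, they support a measurement system with $\pi(\ker H)=\mathrm{span}(\bar L_1,\dots,\bar L_t)$. The row assigned to each code check is fixed.

*Proof.* We encode a Clifford circuit as a linear system. Each wire carries two bits $u=(u_X,u_Z)$, and each two-wire gate is a symplectic matrix $G$.

**The circuit.** Take $k$ data wires and at least $s$ auxiliary wires. Assume that no $L_j$ is the identity, so $t\le s$. For $j=1,\dots,t$ in order, apply one gate for each nonidentity factor $P\in\mathbb F_2^2$ of $L_j$. It acts on auxiliary wire $j$, carrying $(y,w)$, and on the corresponding data wire, carrying $u$:
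$$(y,w,u)\mapsto(y,\ w+\omega(P,u),\ u+yP).$$
This is the symplectic action of a controlled Pauli. Pad the circuit with identity gates so that it has exactly $s$ gates.

Impose $u=0$ at the data inputs. Impose $u_Z=0$ at all auxiliary inputs and outputs. If auxiliary input $j$ is $(y_j,0)$, then the data output is $\sum_jy_jL_j$. The $Z$ bit of auxiliary output $j$ is
$$\omega\Big(L_j,\sum_{i<j}y_iL_i\Big)=0,$$
because the family commutes. So every choice of the $y_j$ gives a solution.

**Fixed wiring.** Give each gate a fixed slot. Use a Beneš network to connect the circuit inputs and gate outputs to the gate inputs and circuit outputs. Add idle auxiliary wires to make its width a power of two. Each switch is itself a symplectic gate, either the identity or a swap. Every circuit above is then a choice of gate matrices in one network of size $O(s\log s)$.

The columns of $H$ are the wire bits and one further bit $x_q$ for each $q\in J$. Let $\pi$ place the data outputs on the qubits outside $J$, and place $P_q^{x_q}$ on each $q\in J$. The rows of $H$ are the gate equations, the input and output conditions, and the forms $\omega(S,\pi x)$. Lemma 17 gives the claimed value of $\pi(\ker H)$.

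**The certificate.** It remains to construct $\tau$. Consider an arbitrary assignment, which need not be a solution. For a gate with input $u$ and output $v$, let $\epsilon=v+Gu$ be the values of its four equations. Write the matrix of $\omega$ as $\Omega=B+B^{\mathsf T}$. Primes denote a second assignment. Since $G$ is symplectic,
$$\omega(v,v')+\omega(u,u')=\epsilon\cdot(\Omega Gu'+B\epsilon')+(\Omega Gu+B\epsilon)\cdot\epsilon'.$$
Set $\tau=\Omega Gu+B\epsilon$ on these four equations.

Every circuit input and every auxiliary output has an equation $u_Z=0$. Set $\tau=u_X$ on it, so that its contribution to the right side of (1) is $\omega(u,u')$. Set $\tau=0$ on all remaining rows.

Now add these identities. Every wire has two ends, so its term $\omega(u,u')$ cancels unless it is a data output. The remaining sum is $\omega(\pi x,\pi x')$, because the qubits in $J$ contribute zero. This is (1). Each row of $\tau$ involves only the wires of one gate or terminal, so its pattern is fixed and has degree $O(1)$. ∎

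### 5.3 Proof of Theorem 1

Apply Theorem 8 to the pattern for $H$ from Lemma 18. Take $N=O(s\log s)$ large enough that $N\ge n\ge d$.

Build one edge qubit per equation and one check qubit per variable and relation. Install every coupling that Definition 5 can use under these patterns. The result has $s(\log s)^{O(1)}$ qubits and degree $O(1)$, and it does not depend on the measured family.

For a given family, Lemma 18 supplies a measurement system and Theorem 8 supplies a $(1,d)$-resolution. Theorem 7 gives all three claims. The construction uses only Gaussian elimination, interpolation, graph coloring and Beneš routing, so it runs in deterministic polynomial time. ∎

**Proposition 19 (Optimality).** Let $n\le s\le k^2/4$. A fixed bounded-degree system that measures each family in Theorem 1 by a single merged code has $\Omega(s)$ qubits in total.

*Proof.* A system of $M$ qubits has $2^{O(M)}$ choices of checks and ancilla bases. Each choice measures one group of logical operators.

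Put $t=\lfloor k/2\rfloor$, and consider the $Z$-type families with generator matrix $[I_t\mid F]$. Let $F$ range over matrices supported on $s-t$ fixed positions. These families have total weight at most $s$ and generate $2^{s-t}\ge2^{s/2}$ distinct groups. Hence $M=\Omega(s)$. ∎

A lower bound of $\Omega(k^2)$ for unrestricted parallel surgery is reported in Ref. [10].

## 6 QLDPC Architecture for Parallel Computation

*Proof of Corollary 2.* Attach a parallel extractor with $s=2n$ to each block and to the union of each adjacent pair, using the blockwise standard basis. Each block meets $O(1)$ extractors, so the degree remains bounded. Use the spare logical qubits as ancillas.

We use the gate identities of Litinski [19], as in Ref. [1].

- Single-qubit Clifford gates are tracked in software. This changes the Pauli factors of later measurements but not their weights.
- Up to such gates, a CNOT is a $\pi/4$ rotation about a two-qubit Pauli. It takes three measurements using one ancilla, including the ancilla's initialization.
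- A $T$ gate takes two measurements using a magic state. Its correction is a single-qubit Clifford gate.

Color the edges of the block graph with $O(1)$ colors. Process each circuit layer one color at a time, with one further step for in-block gates. Within each step, the active extractors act on disjoint blocks. Each measures operators on disjoint logical qubits, of total weight at most $2k\le s$.

By Theorem 1, each step takes at most three logical cycles. The final readout takes one more. ∎

## Appendix A: Omitted Proofs

### Proof of Lemma 10

**(a)** To extend a copy, define the additional wires by their gates. On one coset, define the wires backward from the outputs. Each forward gate equation is then a combination of $O(1)$ definitions.

**(b)** Define each non-output wire as the same combination of the corresponding wires in the given copies. Each new gate equation follows from their gate equations and $O(1)$ of these identities.

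**(c)** Apply (b) once for each gate of $\mathcal C$, in order. In the reversible case, first derive the inverse gate equations.

**(d)** Suppose $u$ is certified by a copy with input $f$. To certify $u$ at level $m+1$, use the input $(f,0)$. To certify $W_mu$, use $(0,f)$, and multiply all lower wires over $w\in W_m(D)$ by $w$.

Conversely, given a level-$(m+1)$ copy with input $(f^-,f^+)$, evaluate both halves by new copies of $\mathrm{Ev}(m,D)$. On the coset where $W_m=w$, the level-$m$ vector of the old copy is $f^-+wf^+$. Propagate this identity through the gates to the outputs.

**(e)** Let $\mathcal C_j$ be the evaluation circuit with the gate coefficient $w$ replaced by $w+W_l(\theta)$ at every level $l<j$. We turn a copy of $\mathcal C_j$ into a copy of $\mathcal C_{j+1}$ with the same outputs.

Keep the wires at levels at most $j$. At each higher level, pair the entries whose indices differ only in bit $j$. Define new wires by
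$$(f^{0},f^{1})\mapsto(f^{0}+W_j(\theta)f^{1},\,f^{1}).$$
This gives the required change to the gates at level $j$. It commutes with the higher gates, which act on other index bits. So each new gate equation is a combination of $O(1)$ earlier equations.

After $m$ steps, rename node $w$ at level $l$ as $w+W_l(\theta)$. The result is a copy of $\mathrm{Ev}(m,D)$ with output $u(z+\theta)$.

The stated costs follow by counting wires. ∎

### Proof of Lemma 15, Part 1

**Colors.** Color variables, equations and relations by maps $\alpha,\beta,\gamma$ into $\{1,\dots,\ell\}$, where $\ell=O(\rho^4)$. Give color $1$ exactly to the ports and direct equations. Color the other cells greedily, so that cells of the same kind within distance four have different colors.

Because the pattern is buffered, each color occurs $O(1)$ times in each of these sets:

- the equations adjacent to a given variable or relation;
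- the variables or relations adjacent to a given equation;
- the variables at distance two from a given relation, and vice versa.

**Patches.** Let $R$ be the repetition complex $\mathbb F_2^\ell\to\mathbb F_2^{\ell-1}$, with $(\partial x)_j=x_j+x_{j+1}$. Let $R^*$ be its transpose, also placed in degrees $0$ and $1$. The cohomology of $R$ is spanned by the all-ones vector in degree $0$. That of $R^*$ is one-dimensional in degree $1$ and is detected by parity.

Let $\mathrm{ev}_j:R\to\mathbb F_2$ read coordinate $j$ in degree $0$. Let $\mathrm{in}_j:\mathbb F_2\to R^*$ insert at coordinate $j$ in degree $1$. Both commute with the differentials.

Replace each variable $v$, equation $e$ and relation $r$ by a patch:
$$\Sigma_v=R\otimes R,\qquad\Sigma_e=R^*\otimes R,\qquad\Sigma_r=R^*\otimes R^*.$$
For a direct equation, shorten the factor $R^*$ to its subcomplex spanned by coordinate $1$ in degree $1$. The three kinds of patch have one-dimensional cohomology, in degrees $0$, $1$ and $2$ respectively.

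Join adjacent patches by
$$g_{ev}=(\mathrm{in}_{\alpha(v)}\mathrm{ev}_{\beta(e)})\otimes\mathrm{id},\qquad g_{re}=\mathrm{id}\otimes(\mathrm{in}_{\beta(e)}\mathrm{ev}_{\gamma(r)}).$$
For fixed $v$ and $r$, the sum $\sum_e\delta^1_{re}\delta^0_{ev}\,g_{re}g_{ev}$ sends $x\otimes y$ to
$$\mathrm{in}_{\alpha(v)}\mathrm{ev}_{\gamma(r)}(y)\otimes Mx.$$
Here $M$ is a diagonal map from degree $0$ of $R$ to degree $1$ of $R^*$. Its diagonal has even weight because $\delta^1\delta^0=0$. So the diagonal equals $\partial\eta$ for some $\eta$ in degree $0$ of $R^*$.

Define $h:R\to R^*$ on basis vectors by $h(\mathbf e_j)=\eta_j\mathbf e_j$ in degree $0$, with $h(\mathbf e_\ell)=0$, and $h(\mathbf e_j)=\eta_j\mathbf e_{j+1}$ in degree $1$. Then
$$(\partial h+h\partial)x=\sum_j\eta_j(x_j\mathbf e_j+x_{j+1}\mathbf e_{j+1})=Mx.$$
Put $h_{rv}(x\otimes y)=\mathrm{in}_{\alpha(v)}\mathrm{ev}_{\gamma(r)}(y)\otimes hx$. The identity above shows that
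$$\delta'=\partial+\sum\delta^0_{ev}g_{ev}+\sum\delta^1_{re}g_{re}+\sum h_{rv}$$
squares to zero.

Each joining map has at most one entry per row and column, and only at positions selected by the colors. The multiplicity bounds therefore give degree $O(1)$, even when we allow every entry that any choice of coefficients could use. The size grows by $O(\ell^2)$.

Mark cell $(1,1)$ in degree $0$ of each port patch, and cell $(1,1)$ in degree $1$ of each direct-equation patch. The shortening makes (R1) hold.

**Cleaning.** Suppose a cocycle of $\delta'$ vanishes on all variable patches. Its restriction to each $\Sigma_e$ is a cocycle with some class $c_e\in\mathbb F_2$. Taking total parity in each $\Sigma_r$ gives $\delta^1c=0$.

If $c=0$, we can clear the equation patches by adding a coboundary. We can then clear the relation patches, since $H^1(\Sigma_r)=0$. Neither step uses a variable patch.

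For an old assignment $a$, let $\tilde a$ equal $a_v$ on every degree-$0$ cell of $\Sigma_v$. Then $\delta'\tilde a$ vanishes on the variable patches and has class vector $\delta a$. If $\delta a=0$, the preceding paragraph extends $\tilde a$ to a solution with the same ports. Together with (R1), this proves (R2).

Now let $c'$ be a cocycle with $|c'|<T/\rho$. Since $H^1(\Sigma_v)=0$, we can clear each variable patch that $c'$ meets by a coboundary. Choose each preimage to vanish at $(1,1)$, so that no port is used.

The resulting class $c_e$ can be nonzero only if $c'$ meets $\Sigma_e$ or an adjacent variable patch. Hence $|c|\le\rho|c'|<T$. By the old (R3), $c=\delta a$ with $|pa|\le\rho K|c'|$. Adding $\delta'\tilde a$ makes all classes zero, and the rest is cleared without using ports. This proves (R3). ∎

### Proof of Lemma 15, Part 2

Take the tensor product with the repetition complex of length $K$, truncated to degrees $0,1,2$. Mark the ports and direct equations on the first level. Conditions (R1) and (R2) are immediate.

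A cocycle consists of old cocycles $c_1,\dots,c_K$ and old assignments $u_1,\dots,u_{K-1}$, with $c_j+c_{j+1}=\delta u_j$. Suppose its total weight is $W<N$, and put $U=\sum_j|u_j|$. Some level $i$ has
$$|c_i|\le(W-U)/K<N/K.$$
Thus $c_i=\delta a_i$ with $|pa_i|\le W-U$.

Define the other levels by $a_j+a_{j+1}=u_j$. The coboundary of $(a_1,\dots,a_K)$ is the given cocycle, and $|pa_1|\le|pa_i|+U\le W$. ∎
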